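\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title{Lambert series and smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

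\begin{abstract}
We prove that $\sum_{d\in A}1/(\beta^d-1)$ is transcendental for every algebraic $\beta$ with $|\beta|>1$ and every infinite set $A$ of positive integers with bounded prime factors. More generally, for Lambert series indexed by such integers, all algebraic relations between the values at an algebraic point are generated by linear relations between the functions. It follows that a non-periodic multiplicative function with finitely many algebraic values, which agrees with a Dirichlet character away from finitely many primes, has a generating series that is transcendental at every non-zero algebraic point of the open unit disc.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

It is usually easy to see that a Lambert series $\sum c_dz^d/(1-z^d)$ is a transcendental function. One expects its values at algebraic points to be transcendental too, and to satisfy only the relations forced by identities between functions. Few series of this kind are known to behave so, and often even irrationality is an open question.

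P.~Erd\H{o}s \cite{Er48,Er68} proved that $\sum_{d\in A}1/(b^d-1)$ is irrational, for an integer $b\ge2$, when $A$ consists of all positive integers, or is an infinite set of pairwise coprime integers with $\sum_{d\in A}1/d<\infty$. He asked whether this holds for every infinite $A$, \emph{see} \cite{KT24}. D.~Duverney and Y.~Tachiya \cite{DT19} refined his method and obtained linear independence results, but not transcendence.

The same difficulty arises for multiplicative functions. M.~Coons \cite[Conjecture~1.10]{Co10} conjectures that $\sum f(n)2^{-n}$ is transcendental for every completely multiplicative $f\neq1$ with values $\pm1$. The simplest examples are the functions $\lambda_S(n)=(-1)^{\sum_{p\in S}v_p(n)}$, with $S$ a finite set of primes, which belong to the family studied in \cite{BCC10}.

When only one prime is involved, Mahler's method applies. The work of K.~Mahler, K.~K.~Kubota, J.~H.~Loxton and A.~J.~van der Poorten gives the following.

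\begin{thm}[\emph{see} {\cite[Chapter 3]{Ni96}}]\label{thm:mahler}
Let $p\ge2$ be an integer and let $R_1,\dots,R_\ell\in\Qb(z)$ vanish at $0$ and have no pole in $|z|<1$. If the series $\sum_{n\ge0}R_i(z^{p^n})$ are linearly independent over $\Qb$ modulo $\Qb(z)$, then their values at any algebraic $\alpha$ with $0<|\alpha|<1$ are algebraically independent.
\end{thm}

P.~Borwein and M.~Coons \cite{BC08} used this method for quadratic characters modified at one prime. D.~Duverney and Ku.~Nishioka \cite{DN03} obtained transcendence criteria in which the rational function varies with $n$. B.~Adamczewski and C.~Faverjon \cite{AF26} have recently reduced the relations between values of Mahler functions in different bases to the case of a single base.

With two primes the situation changes. The series $F(z)=\sum z^d/(1-z^d)$, summed over $d=2^a3^b$, satisfies
\[
F(z)-F(z^2)-F(z^3)+F(z^6)=\frac z{1-z},
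\]
an equation which mixes two independent substitutions. Moreover, the ratio of consecutive indices $d$ tends to $1$. We know of no published proof that $F(\alpha)$ is transcendental for even one algebraic $\alpha$.

\medskip

We shall allow any finite number of primes, with no regularity in the coefficients. Given a finite set $S$ of primes, let $\cS$ be the set of positive integers all of whose prime factors lie in $S$. Let $\cL$ be the set of all series
\begin{equation}\label{eq:lambert}
F(z)=\sum_{d\in\cS}R_d(z^d),
\end{equation}
for all such $S$, in which the $R_d$ are taken arbitrarily from a finite set of series $\sum_{n\ge1}r(n)z^n$ with $r$ periodic and $\Qb$-valued. Since $R_d=0$ is allowed, $\cL$ is a $\Qb$-vector space. Its elements converge for $|z|<1$.

\begin{thm}\label{thm:main}
Let $F_1,\dots,F_\ell\in\cL$ and $\alpha\in\Qb$, $0<|\alpha|<1$. The ideal of algebraic relations over $\Qb$ between $F_1(\alpha),\dots,F_\ell(\alpha)$ is generated by the specialisations at $\alpha$ of the identities
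\[
c_1F_1(z)+\dots+c_\ell F_\ell(z)=G(z),\qquad c_i\in\Qb,\quad G\in\Qb(z).
\]
In particular, if the functions are linearly independent over $\Qb$ modulo $\Qb(z)$, then their values are algebraically independent.
\end{thm}

This is established with Corollary~\ref{cor:indep}. Nothing is assumed about the denominator or the conjugates of $\alpha$. As $\cL$ is stable under $z\mapsto\zeta z^s$, for $\zeta$ a root of unity and $s\ge1$, the theorem also deals with all the points $\zeta\alpha^s$ at once. We draw two consequences in Section~\ref{sec:rat}.

\begin{thm}\label{thm:erdos}
Let $\beta$ be algebraic, $|\beta|>1$. For every infinite set $A\subset\cS$, the number $\sum_{d\in A}1/(\beta^d-1)$ is transcendental. The numbers attached to pairwise disjoint infinite subsets of $\cS$ are algebraically independent.
\end{thm}

\begin{thm}\label{thm:mult}
Let $\alpha\in\Qb$, $0<|\alpha|<1$. Let $f$ be a multiplicative function taking finitely many values, all algebraic, which agrees with a Dirichlet character on the integers prime to some $q\ge1$. If $f$ is not periodic, then $\sum_{n\ge1}f(n)\alpha^n$ is transcendental. Furthermore, the numbers $\sum_{n\ge1}\lambda_S(n)\alpha^n$, where $S$ runs through the non-empty finite sets of primes, are algebraically independent.
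\end{thm}

Coons's conjecture thus holds for all characters modified at finitely many primes, with $1/2$ replaced by any such $\alpha$. The Liouville function itself, and Erd\H{o}s's question for general sets, are beyond our method.

\medskip

The proof uses no functional equation. We split the series along residue classes modulo a large smooth number $m$. All but $O(m^{1-c})$ of the resulting sections are trivial (Sections~\ref{sec:components} and~\ref{sec:scales}). The others have very small Nevanlinna characteristic, so that a relation of small height between their values at $\alpha^m$ forces a function to vanish to high order (Section~\ref{sec:special}). A zero estimate turns this into an exact identity (Section~\ref{sec:zero}). Finally, an algebraic relation between the $F_i(\alpha)$ would produce a relation of small height incompatible with that identity (Section~\ref{sec:indep}).

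Several of these steps have precedents. Bounded characteristic is a classical tool for power series with integer coefficients, \emph{see} \cite{Ca63}. The behaviour near roots of unity is used to prove independence of Mahler functions in \cite{BCZ16}. The choice of a degree at which growth is slow is akin to the use of Hilbert functions in \cite{AF23}. The only deep result we need is a lower bound for linear forms in logarithms.

\section{Periodic components}\label{sec:components}

Until the end of Section~\ref{sec:indep} we fix $\alpha$ and $\vc F=(F_1,\dots,F_\ell)$. Enlarging $S$, we assume that all the periodic sequences involved have a common period $q\ge2$ whose set of prime divisors is exactly $S$. We put $k=|S|$. After multiplying $\vc F$ by an integer, we have
\[
\vc F(z)=\sum_{n\ge1}a(n)z^n,\qquad a(n)=\sum_{d\in\cS,\ d\mid n}r_d(n/d),
\]
where the $r_d$ belong to a finite set of maps $\Z/q\Z\to\cO^\ell$. Here $\cO$ is the ring of integers of a number field $K\subset\CC$ of degree $\kappa$ containing $\alpha$. The letters $d$ and $D$ denote elements of $\cS$, and $\|\cdot\|$ is the maximum norm.

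The positive integers are dense in $\Omega=\prod_{p\in S}(\Z_p\setminus\{0\})$. The same formula defines $a$ on $\Omega$, and $a$ is invariant under multiplication by $U=\prod_{p\in S}(1+q\Z_p)$. We shall often use the following remark, for $x,y\in\Omega$:
\begin{equation}\label{eq:orbit}
\text{if $v_p(y)\le v_p(D)$ for all $p\in S$ and $x\equiv y\bmod qD$, then $x\in Uy$.}
\end{equation}

For $v\ge0$, let $\pi_{p,v}:\Omega\to\Omega$ replace the component $x_p$ by $p^v$ if $v_p(x)\ge v$, and leave $x$ unchanged otherwise. Let $\pi_D$ be the composite of the $\pi_{p,v_p(D)}$, $p\in S$. Then $\pi_Dx\equiv x\bmod D$ and $v_p(\pi_Dx)\le v_p(D)$. With $\mu$ the M\"obius function, put
\[
a_D=\sum_{e\mid D}\mu(e)\,a\circ\pi_{D/e}.
\]

\begin{lem}\label{lem:components}
\begin{enumerate}
\item The function $a_D$ is $U$-invariant and depends only on $x$ modulo $qD$. It vanishes unless $v_p(x)\ge v_p(D)-1$ for all $p\in S$. We have $a=\sum_Da_D$.
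\item The function $a_{D'}\circ\pi_D$ equals $a_{D'}$ if $D'\mid D$, and $0$ otherwise.
\item The values of all the $a_D$ lie in one finite set $\cW\subset\cO^\ell$.
\item Let $b=\sum_{D\in\mathcal D}a_D$ with $\mathcal D\subset\cS$, and suppose that $D_0$ is the least element of $\mathcal D$ with $a_{D_0}\ne0$. Then $b(n)\in\cW\setminus\{0\}$ for some positive integer $n\le qD_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E_{p,v}$ be composition with $\pi_{p,v}$, and $E_{p,-1}=0$. These operators commute, $E_{p,v}E_{p,v'}=E_{p,\min(v,v')}$, and
\[
a_D=\prod_{p\in S}\bigl(E_{p,v_p(D)}-E_{p,v_p(D)-1}\bigr)a .
\]
This gives (2) and the condition on the support. Each $a\circ\pi_{D/e}$ is $U$-invariant, and has period $qD$ by \eqref{eq:orbit}. Also $\sum_{D'\mid D}a_{D'}=a\circ\pi_D$, and $\pi_Dx=x$ once $D$ is divisible enough. This proves (1).

Consider the term $x\mapsto r_d(x/d)$ of $a$. It is supported on multiples of $d$ and has period $qd$. So $E_{p,v}$ kills it for $v<v_p(d)$ and fixes it for $v\ge v_p(qd)$. It therefore contributes to $a_D$ only if $d\mid D\mid qd$. Thus a value of $a_D$ is a signed sum of at most $2^kq$ values of the $r_d$, which proves (3).

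In (4) we have $b\circ\pi_{D_0}=a_{D_0}$, by (2). Take $x$ with $a_{D_0}(x)\neq0$ and $n\equiv\pi_{D_0}x\bmod qD_0$. Then $b(n)=a_{D_0}(x)$ by \eqref{eq:orbit}.
\end{proof}

\section{Sections and scales}\label{sec:scales}

Let $\nu$ be an integer tending to infinity, and put
\[
m=q^\nu,\qquad\delta=\exp(-m^2),\qquad\Lambda=\exp(m^4),\qquad\Theta=\exp(m^5).
\]
All assertions below are made for $\nu$ large enough, and implied constants do not depend on $\nu$. We group the components as follows:
\[
b_d=\sum_{\lcm(D,m)=md}a_D .
\]
This sum has $O(\nu^k)$ terms, so all conjugates of the coordinates of $b_d(x)$ have modulus at most $m$. The function $b_d$ is $U$-invariant and has period $qmd$. If $b_d(x)\ne0$ and $p\mid d$, then $v_p(x)\ge v_p(m)+v_p(d)-1$. In particular $b_d$ is supported on multiples of $d$.

Let $\cJ$ be the set of $j\in\{1,\dots,m\}$ divisible by $p^\nu$ for some $p\in S$, and put
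\begin{equation}\label{eq:N}
N=\ell\,|\cJ|\le\ell k\,2^{-\nu}m .
\end{equation}
Thus $\nu^cN=o(m)$ for every fixed $c$. If $j\notin\cJ$, the class of $j$ modulo $m$ is contained in $Uj$. On that class $b_1$ is constant and all the other $b_d$ vanish.

Write $K^N=\bigoplus_{j\in\cJ}K^\ell$. Let $\vc c_d(x)\in K^N$ be the vector whose block $j$ is $b_d(x)$ if $x\equiv j\bmod m$, and $0$ otherwise. A period of $\vc c_d$ contains at most $qm$ non-zero terms, whence
\begin{equation}\label{eq:gd}
\vc g_d(z):=\sum_{n\ge1}\vc c_d(n)z^n=\frac1{1-z^{qmd}}\sum_{n=1}^{qmd}\vc c_d(n)z^n,
\qquad\sum_{n=1}^{qmd}\|\vc c_d(n)\|\le m^3 .
\end{equation}
The bound holds for all conjugates too. For a real interval $I$, let $V(I)\subset\CC^N$ be the complex span of the vectors $\vc c_d(n)$ with $d\in I$ and $n\ge1$. The next lemma makes up for the absence of any hypothesis on $d\mapsto R_d$.

\begin{lem}\label{lem:scales}
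There are numbers $\Theta\le T_0<T_1<\dots<T_m=T$ such that $T_i\ge\Theta T_{i-1}$, $\log\log T=O(\nu^{k+1})$, and the $m$ spaces $V((T_{i-1},T_i])$ are all equal.
\end{lem}

\begin{proof}
We have $V(I)=\bigoplus_jW_j(I)$, where $W_j(I)\subset\CC^\ell$ is spanned by the values of the $b_d$, $d\in I$, on the class of $j$. This space depends only on the $U$-orbit of $j$ in $\Z/m\Z$, and there are $O(\nu^k)$ orbits. Hence strictly decreasing chains of spaces $V(I)$ have at most $H$ steps, for some integer $H=O(\nu^k)$.

Start from $I=(\Theta,\Theta^{1+m^{H+1}}]$ and cut it into $m$ intervals of equal logarithmic length. If one of them has a smaller space than $I$, replace $I$ by it and repeat. This stops after at most $H$ replacements, and the last subdivision has the required properties.
\end{proof}

We fix such numbers, call the common space $V$, and put $\rho=\dim V\le N$. Let $M-1$ be the number of $d\le T$ in $\cS$. Then
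\begin{equation}\label{eq:M}
\log M=O(\nu^{k+1}).
\end{equation}
Let $\Delta(z)$ be the diagonal matrix acting as $z^j$ on the block $j$. It preserves $V$ for $z\neq0$. The \emph{sections} $\vc f=(f_1,\dots,f_N)\in\cO[[Z]]^N$ and $f_0$ are defined by
\[
\sum_{d\le T}\vc g_d(z)=\Delta(z)\vc f(z^m),\qquad f_0(Z)=\frac1{1-Z}.
\]
They are rational functions. For $|Z|\le1$ they and their conjugates satisfy
\begin{equation}\label{eq:fbound}
\max(1,|f_0(Z)|,\dots,|f_N(Z)|)\le m^3\Bigl(\frac1{|1-Z|}+\sum_{d\le T}\frac1{|1-Z^{qd}|}\Bigr).
\end{equation}

Finally, put $\vc\xi=\vc F(\alpha)$ and $\vc\xi^*=\sum_{d\le T}\sum_nb_d(n)\alpha^n$. Since $a_D(n)\ne0$ implies $D\mid qn$, we have $\sum_D\|a_D(n)\|=O(n)$. The terms omitted from $\vc\xi^*$ have $n>T$, so
\begin{equation}\label{eq:trunc}
\|\vc\xi-\vc\xi^*\|\le|\alpha|^{3T/4}.
\end{equation}

\section{Zero estimate}\label{sec:zero}

In this section $\rho\ge1$, and $d$ runs through $\cS\cap(T_0,T]$. Put $\vc c=\sum_d\vc c_d$ and $\vc g=\sum_d\vc g_d$. Both take their values in $V$. We shall show that $\vc g$ comes close to every point of a large box in $V$, by placing $z$ near $\rho$ poles of very different orders at the same time.

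For a root of unity $\eta$ whose order $\ord\eta$ lies in $\cS$, let $\widehat{\vc c}_d(\eta)$ be the mean value of $\vc c_d(n)\eta^n$. It vanishes unless $\eta^{qmd}=1$, and has norm at most $m^3/(qmd)$. Put
\[
\widehat{\vc c}(\eta)=\sum_d\widehat{\vc c}_d(\eta),\qquad \vc w(\eta)=(\ord\eta)\,\widehat{\vc c}(\eta)\in V .
\]
Then $\|\vc w(\eta)\|\le m^3M$. Write $\mathrm e(x)=\exp(2\pi\ii x)$. Since $\vc c(un)=\vc c(n)$ for $u\equiv1\bmod m$, we have $\vc w(\eta^u)=\vc w(\eta)$ for these $u$. Consequently, if $h$ is prime to $D$ and $h'\equiv h\bmod m$, then $h'$ is prime to $D$ and
\begin{equation}\label{eq:invariance}
\vc w(\mathrm e(h'/D))=\vc w(\mathrm e(h/D)).
\end{equation}

\begin{lem}\label{lem:basis}
There are roots of unity $\eta_1,\dots,\eta_\rho$, of orders $D_r\in\cS$ with $T_{2r-1}<D_r\le m^2T_{2r}$, such that the vectors $\vc w_r=\vc w(\eta_r)$ form a basis of $V$. In this basis the coordinates of any $\vc y\in V$ have modulus at most $\exp(m)\|\vc y\|$.
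\end{lem}

\begin{proof}
Lemma~\ref{lem:components}(2) and M\"obius inversion give
\[
\vc c_d(n)=\sum_{e\mid d}\mu(e)\,\vc c(x_e),\qquad x_e=\pi_{md/e}(n);
\]
here we use that $x_e\equiv n\bmod m$. By \eqref{eq:orbit}, $\vc c$ is constant on the class of $x_e$ modulo $qmd$. Averaging over that class, we obtain
\[
\vc c_d(n)=\sum_{\eta^{qmd}=1}\widehat{\vc c}(\eta)\sum_{e\mid d}\mu(e)\eta^{-x_e}.
\]
Suppose that $v_p(\ord\eta)<v_p(d)$ for some $p$. Then $\eta^{x_e}=\eta^{x_{ep}}$ whenever $p\nmid e$, and the inner sum vanishes. So $\vc c_d(n)$ is a linear combination of vectors $\vc w(\eta)$ with $d\le\ord\eta\le qmd$. The sum of the moduli of the coefficients is at most $2^kqm\le m^2$.

We have $2\rho<m$. By Lemma~\ref{lem:scales} we can choose a basis $\vc c_{d_r}(n_r)$, $1\le r\le\rho$, of $V$ with $d_r\in(T_{2r-1},T_{2r}]$. Take a non-zero $\rho\times\rho$ minor of these vectors. It lies in $\cO$ and its conjugates are at most $m^{2\rho}$, so its modulus is at least $m^{-2\kappa\rho}$. By multilinearity, there are $\eta_r$ as in the statement for which the same minor of the $\vc w_r$ has modulus at least $m^{-2(\kappa+1)\rho}$. Cramer's rule bounds the coordinates of $\vc y$ by
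\[
\rho!\,(m^3M)^\rho m^{2(\kappa+1)\rho}\|\vc y\|,
\]
and we conclude with \eqref{eq:N} and \eqref{eq:M}.
\end{proof}

We need the following case of the theorem of Baker and W\"ustholz \cite{BW93}. There is a constant $c(S)$ such that
\begin{equation}\label{eq:baker}
\Bigl|\frac su\prod_{p\in S}p^{n_p}-1\Bigr|\ge\exp(-c(S)\log A\log B)
\end{equation}
whenever the left side is non-zero, for integers $1\le s,u\le A$ and $|n_p|\le B$, with $A,B\ge3$. We write $\dist x$ for the distance from $x$ to $\Z$, and $\mathcal E$ for the set of the periods $qmd$. It has fewer than $M$ elements.

\begin{lem}\label{lem:numerator}
Let $1\le r\le\rho$ and $\theta\in\R$. There is an integer $h$ prime to $D_r$ such that $|h/D_r-\theta|\le mM/D_r$, $\vc w(\mathrm e(h/D_r))=\vc w_r$, and
\[
\dist{Eh/D_r}\ge\tfrac12\exp(-m^3)
\]
for every $E\in\mathcal E$ with $\delta^2D_r<E\le\delta^{-4}D_r$ and $D_r\nmid E$.
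\end{lem}

\begin{proof}
By \eqref{eq:invariance}, there are $M$ consecutive terms of a progression of difference $m$ which satisfy all the conditions except perhaps the last. It suffices to show that each $E$ rules out at most one of them.

Suppose that $E$ rules out both $h$ and $h+sm$, where $1\le s<M$. Then $x=smE/D_r$ satisfies $\dist x<\exp(-m^3)$ and $\delta^2<x<\exp(5m^2)$. Hence the integer $u$ nearest to $x$ is positive. If $x\ne u$, then \eqref{eq:baker} applies with $\log A=O(m^2)$ and $B=O(\log T)$, and gives
\[
\dist x\ge|x/u-1|\ge\exp(-O(m^2\nu^{k+1})),
\]
which is too large. So $x$ is an integer. The denominator of $E/D_r$ is then at most $mM$, and it exceeds $1$. As $h$ is prime to $D_r$, we get $\dist{Eh/D_r}\ge1/(mM)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:poles}
Put $\sigma=\Theta^{1/2}/T$. For all $\theta_0\in\R$ and $y_1,\dots,y_\rho\in[1,2]$ there is $\theta\in[\theta_0,\theta_0+\delta/T_0]$ such that, at $z=\exp(-\sigma)\mathrm e(\theta)$,
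\[
\vc g(z)=\ii\Lambda\sum_{r=1}^\rho y_r'\vc w_r\qquad\text{with}\quad|y'_r-y_r|\le\exp(2m)\delta .
\]
\end{lem}

\begin{proof}
We construct intervals $I_0\supset I_1\supset\dots\supset I_\rho$ of lengths $l_r$, starting from $I_0=[\theta_0,\theta_0+\delta/T_0]$. Once $I_r$ is known, we choose $\vartheta_r$ in its middle half with
\begin{equation}\label{eq:generic}
\dist{E\vartheta_r}\ge\delta\min(1,El_r)\qquad(E\in\mathcal E).
\end{equation}
This is possible, since each $E$ excludes a set of measure at most $5\delta l_r$. For $r\ge1$, let $h_r$ be given by Lemma~\ref{lem:numerator} at the point $\vartheta_{r-1}$, and put
\[
\varepsilon_r=\frac1{2\pi D_r\Lambda y_r},\qquad I_r=\frac{h_r}{D_r}+[\varepsilon_r,(1+\delta)\varepsilon_r].
\]
Every point of $I_r$ is within $\exp(m)/D_r$ of $\vartheta_{r-1}$. From $D_1\ge\Theta T_0$ and $D_r\ge\Theta D_{r-1}/m^2$ we get $l_{r-1}D_r\ge\Theta^{1/2}$, so that $I_r\subset I_{r-1}$. We take $\theta=\vartheta_\rho$.

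Call $E\in\mathcal E$ \emph{resonant of rank} $r$ if $D_r\mid E$ and $E\le\delta^{-4}D_r$. This holds for at most one $r$. We claim that every non-resonant $E$ satisfies
\begin{equation}\label{eq:nonres}
\dist{E\theta}\ge\delta^{-2}/(26\Lambda).
\end{equation}
Let $r\ge1$ be the largest index with $E>\delta^{-4}D_r$, or $r=0$ if there is none. Then $\min(1,El_r)\ge\delta^{-3}/(13\Lambda)$. If $r=\rho$, the claim follows from \eqref{eq:generic}. If $r<\rho$ and $E\le\delta^2D_{r+1}$, then
\[
E|\theta-\vartheta_r|\le E\exp(m)/D_{r+1}\le\tfrac12\delta\min(1,El_r),
\]
and \eqref{eq:generic} again suffices. In the remaining case $\delta^2D_{r+1}<E\le\delta^{-4}D_{r+1}$ and $D_{r+1}\nmid E$. Lemma~\ref{lem:numerator} then gives $\dist{E\theta}\ge\frac12\exp(-m^3)-\delta^{-4}/\Lambda$. This proves \eqref{eq:nonres}.

Since $|1-z^E|\ge\dist{E\theta}$, it follows from \eqref{eq:gd} that the non-resonant terms contribute $O(m^3M\delta^2\Lambda)$ to $\vc g(z)$.

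Now fix $r\ge1$, put $\eta=\mathrm e(h_r/D_r)$, and write $z=\eta\exp(x)$ with $x=2\pi\ii(\theta-h_r/D_r)-\sigma$. As $D_r\le m^2T/\Theta$, we have $\sigma\le\delta\varepsilon_r$, and therefore
\[
-\frac1{D_rx}=\ii\Lambda y_r\,(1+O(\delta)).
\]
If $E=qmd$ is resonant of rank $r$, then $\eta^E=1$ and $E|x|\le1$. In that case \eqref{eq:gd} gives
\[
\vc g_d(z)=-\widehat{\vc c}_d(\eta)/x+O(m^3).
\]
Any other $d$ with $\widehat{\vc c}_d(\eta)\neq0$ has $qmd>\delta^{-4}D_r$, and together these $d$ contribute at most $m^3M\delta^4$ to $\vc w_r$. So the resonant terms of rank $r$ add up to $\ii\Lambda y_r\vc w_r+O(m^3M\delta\Lambda)$.

Summing over $r$, we see that the vector $\vc g(z)-\ii\Lambda\sum y_r\vc w_r\in V$ has norm at most $\exp(m)\delta\Lambda$. Lemma~\ref{lem:basis} completes the proof.
\end{proof}

\begin{prop}\label{prop:zero}
Let $P(z,\vc y)$ be a non-zero polynomial function on $\CC\times V$, of degree at most $\exp(m)T_0$ in $z$ and at most $m$ in $\vc y$. Then $P(z,\vc g(z))$ has order less than $T/4$ at $z=0$.
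\end{prop}

\begin{proof}
Put $\tilde P(z,y)=P(z,\ii\Lambda\sum y_r\vc w_r)$. Normalise $P$ so that the maximum of $|\tilde P|$ for $|z|=1$ and $y\in[1,2]^\rho$ is $1$, attained at $(\mathrm e(\theta_0),y)$. The maximum principle, and Bernstein's bound for the growth of a polynomial off an interval applied in each variable, give
\begin{equation}\label{eq:growth}
|\tilde P(z,y')|\le(4\|y'\|+7)^{m\rho}\qquad(|z|\le1,\ y'\in\CC^\rho).
\end{equation}

Take $z$ and $y'$ from Lemma~\ref{lem:poles}. We have $|z-\mathrm e(\theta_0)|\le7\delta/T_0$, so Bernstein's inequality for the derivative on the unit disc gives
\[
|\tilde P(z,y)-\tilde P(\mathrm e(\theta_0),y)|\le7\exp(m)\delta .
\]
By \eqref{eq:growth} and Cauchy's inequality,
\[
|\tilde P(z,y')-\tilde P(z,y)|\le\rho\,23^{m\rho}\exp(2m)\delta .
\]
Both bounds tend to $0$, since $\rho=o(m)$. Hence $|P(z,\vc g(z))|\ge1/2$ at a point of modulus $\exp(-\sigma)$.

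On the circle of radius $\exp(-\sigma/2)$ we have $\|\vc g\|\le4m^3M/\sigma\le T$. By Lemma~\ref{lem:basis} and \eqref{eq:growth}, $|P(z,\vc g(z))|\le(11T)^{m^2}$ there. If the order at $0$ were at least $T/4$, Schwarz's lemma would give
\[
\tfrac12\le\exp(-\Theta^{1/2}/8)\,(11T)^{m^2}.
\]
This is false, because $\log T\le\exp(m)$.
\end{proof}

\begin{cor}\label{cor:zero}
Let $P\in\CC[Z,X_0,\dots,X_N]$ have degree at most $m$ in $Z$ and total degree at most $m$ in the $X_i$. If $P(Z,f_0,\vc f)$ has order at least $T/(4m)$ at $Z=0$, then $P(Z,f_0,\vc f+\vc y)=0$ identically in $Z$, for every $\vc y\in V$.
\end{cor}

\begin{proof}
Write $\vc f(z^m)=\vc f^-(z^m)+\Delta(z)^{-1}\vc g(z)$, so that $\vc f^-$ collects the terms of index at most $T_0$. Put
\[
\Pi(z)=z^m(1-z^m)\prod_{D\le T_0}(1-z^{qmD}).
\]
Then
\[
\Pi(z)^m\,P\bigl(z^m,f_0(z^m),\vc f^-(z^m)+\Delta(z)^{-1}\vc y\bigr)
\]
is a polynomial on $\CC\times V$, of degree $O(m^2MT_0)$ in $z$. For $\vc y=\vc g(z)$ it has order at least $T/4$, so it is zero by Proposition~\ref{prop:zero}. The result follows, as $\vc g(z)\in V$ and $\Delta(z)$ preserves $V$.
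\end{proof}

\section{Specialisation}\label{sec:special}

We now pass from values to functions. The \emph{length} of a polynomial over $K$ will mean the sum, over its coefficients, of the largest modulus of a conjugate. Put
\[
\gamma=\frac{\log(1/|\alpha|)}{2\kappa+8},\qquad\vc x=\bigl(f_0(\alpha^m),\dots,f_N(\alpha^m)\bigr).
\]

\begin{prop}\label{prop:lift}
Suppose that $V\neq0$. Let $P\in\cO[Z,X_0,\dots,X_N]$ have degree at most $m$ in $Z$, total degree at most $\nu^2N$ in the $X_i$, and length at most $\exp(\gamma m)$. If $|P(\alpha^m,\vc x)|\le|\alpha|^{T/2}$, then $P(Z,f_0,\vc f+\vc y)=0$ identically in $Z$, for every $\vc y\in V$.
\end{prop}

\begin{proof}
Put $\varphi=P(Z,f_0,\vc f)\in\cO[[Z]]$. By Corollary~\ref{cor:zero} it is enough to show that the order $n$ of $\varphi$ at $0$ is at least $T/(4m)$. We may assume $\varphi\neq0$, and we write $\varphi=Z^nG$.

The mean value of $|1-Z^e|^{-1/2}$ on the unit circle is finite and independent of $e\ge1$. Also $\log\sum t_i\le2\log\sum t_i^{1/2}$ for positive $t_i$. By concavity, the logarithm of the right side of \eqref{eq:fbound} therefore has mean value $O(\log(mM))$. So, for every conjugate $G^\tau$ of $G$,
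\[
\int_0^1\log^+|G^\tau(\mathrm e(\theta))|\,d\theta\le\gamma m+O(\nu^{k+3}N)\le2\gamma m .
\]

The function $G^\tau$ is rational and has no pole in the open unit disc. Hence $\log|G^\tau|$ is at most the Poisson integral of its boundary values. This gives $|G^\tau(0)|\le\exp(2\gamma m)$, and $|G(Z)|\le\exp(6\gamma m)$ for $|Z|\le1/2$. Since $G(0)$ is a non-zero element of $\cO$, we obtain
\[
|G(0)|\ge\exp(-2\kappa\gamma m),
\]
whereas Schwarz's lemma gives
\[
|G(\alpha^m)-G(0)|\le4|\alpha|^m\exp(6\gamma m)=4\exp(-(2\kappa+2)\gamma m).
\]
Thus $|G(\alpha^m)|\ge|\alpha|^m$ and $|\varphi(\alpha^m)|\ge|\alpha|^{m(n+1)}$. The hypothesis yields $m(n+1)\ge T/2$, which suffices.
\end{proof}

\section{Algebraic independence}\label{sec:indep}

We treat the cases $V\ne0$ and $V=0$ separately. Let $\vc e_\ell=(0,\dots,0,1)\in K^\ell$.

\begin{prop}\label{prop:box}
Let $Q\in\Z[Y_1,\dots,Y_\ell]$ vanish at $\vc\xi$ and have degree $s\ge1$ in $Y_\ell$. Suppose that its leading coefficient $Q_s$ does not vanish at $(\xi_1,\dots,\xi_{\ell-1})$. Then, for large $\nu$, no $b_d$ with $T_0<d\le T$ takes a value in $K^\times\vc e_\ell$.
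\end{prop}

\begin{proof}
Suppose that one of them does so, on the class of $j_0\in\cJ$. Then $V$ contains the $\ell$-th coordinate vector of the block $j_0$. We number the coordinates of $K^N$ so that this is the last one.

\smallskip
\emph{The relation between the sections.} Splitting the sum that defines $\vc\xi^*$ according to $n$ modulo $m$, we get $\xi_i^*=\Phi_i(\alpha,\vc x)$. Here $\Phi_i\in\cO[z,X_0,\dots,X_N]$ is linear in $X$, of degree at most $m$ in $z$ and of length at most $m^3$. The variable $X_N$ occurs only in $\Phi_\ell$, with coefficient $z^{j_0}$. Hence $Q^*=Q(\Phi_1,\dots,\Phi_\ell)$ has degree $s$ in $X_N$, with leading coefficient $A=z^{sj_0}Q_s(\Phi_1,\dots,\Phi_{\ell-1})$. By \eqref{eq:trunc},
\begin{equation}\label{eq:Qstar}
|Q^*(\alpha,\vc x)|=O(|\alpha|^{3T/4}),\qquad|A(\alpha,\vc x)|\ge\exp(-O(m)).
\end{equation}

Let $t$ be a positive integer with $t\alpha\in\cO$, and let $c_0=2t\max(1,\max_\tau|\alpha^\tau|)$. Fix a power $u$ of $q$ with $\log c_0\le\gamma u/2$, and put
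\[
h=m/u,\qquad J=8us+1,\qquad c_1=J\deg Q .
\]
The integers $u$, $J$ and $c_1$ do not depend on $\nu$. Division with respect to $X_N$ gives
\begin{equation}\label{eq:division}
A^JX_N^i=B_iQ^*+\sum_{j<s}C_{ij}X_N^j\qquad(0\le i<J),
\end{equation}
with $C_{ij}\in\cO[z,X_0,\dots,X_{N-1}]$ of degree at most $c_1m$ in $z$ and at most $c_1$ in $X$. The $B_i$ have bounded degree in $X$, and the $B_i$ and $C_{ij}$ have length $m^{O(1)}$.

\smallskip
\emph{Choice of a degree.} Fix a $\Z$-basis of $\cO$. Let $\cP_L$ be the set of polynomials in $\cO[z,X_0,\dots,X_{N-1}]$ such that
\begin{itemize}
\item the total degree in $X$ is at most $L$;
\item the exponents of $z$ have the form $n+mn'$, with $0\le n<h$ and $0\le n'<\nu$;
\item the coordinates of the coefficients have modulus at most $2^h$.
\end{itemize}
Let $\psi(L)$ be the logarithm of the number of distinct \emph{values} that these polynomials take at $(\alpha,\vc x)$. Then $\psi(0)\ge1$, and counting polynomials gives
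\[
\psi(\nu^2N)\le m^3\binom{\nu^2N+N}N\le m^3(3\nu^2+3)^N<2^{\lfloor\nu^2N/c_1\rfloor}.
\]
So there is $L$ with $0\le L\le\nu^2N-c_1$ and $\psi(L+c_1)\le2\psi(L)$.

\smallskip
\emph{The box principle.} Choose one element of $\cP_L$ for each value, and form the $\exp(J\psi(L))$ tuples $(P_0,\dots,P_{J-1})$ of chosen elements. For such a tuple and $j<s$, consider $\sum_iC_{ij}P_i$. It has degree less than $2\nu m$ in $z$ and at most $L+c_1$ in $X$. The coordinates of its coefficients are at most $2^hm^{O(1)}\le4^h$. It can therefore be written
\[
\sum_{0\le n<u}\ \sum_{n',n''\in\{0,1\}}z^{nh+n'\nu m}\,2^{n''h}\,P_{n,n',n''},\qquad P_{n,n',n''}\in\cP_{L+c_1}.
\]
Thus there are at most $\exp(8u\psi(L))$ possibilities for its value at $(\alpha,\vc x)$. As $J>8us$, two distinct tuples give the same $s$ values. Denoting their difference by $(P_i)$, we have
\[
\sum_i(C_{ij}P_i)(\alpha,\vc x)=0\qquad(0\le j<s),
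\]
while the numbers $P_i(\alpha,\vc x)$ are not all zero.

\smallskip
\emph{Conclusion.} Put $P=\sum_iP_iX_N^i$. It has degree at most $\nu^2N$ in $X$, and $\exp(o(m))$ terms. By \eqref{eq:fbound}, the monomials of degree at most $\nu^2N$ in $\vc x$ have modulus at most $\exp(o(m))$. So \eqref{eq:Qstar} and \eqref{eq:division} give
\[
|P(\alpha,\vc x)|\le\exp(O(m))\,|\alpha|^{3T/4}.
\]
In $t^hP$, replace each $z^{n+mn'}$ by $\alpha^nZ^{n'}$. We obtain $P^\sharp\in\cO[Z,X_0,\dots,X_N]$, of degree less than $\nu$ in $Z$ and of length at most $c_0^h\exp(o(m))\le\exp(\gamma m)$. Moreover
\[
|P^\sharp(\alpha^m,\vc x)|=t^h|P(\alpha,\vc x)|\le|\alpha|^{T/2}.
\]
Proposition~\ref{prop:lift} applies. Since $V$ contains the last coordinate vector, $P^\sharp(Z,f_0,\dots,f_{N-1},Y)$ is zero identically in $Z$ and $Y$. Setting $Z=\alpha^m$, we find that all the $P_i(\alpha,\vc x)$ vanish. This is a contradiction.
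\end{proof}

When $V=0$ the series has a long gap, and Liouville's inequality is enough.

\begin{lem}\label{lem:gap}
Suppose that some $F_i$ is not rational, and let $\nu$ tend to infinity through values for which $V=0$. Then any fixed $Q\in\Z[Y_1,\dots,Y_\ell]$ which vanishes at $\vc\xi$ eventually vanishes at $\vc\xi^*$. Moreover
\[
\vc\xi-\vc\xi^*=\alpha^{n_0}(w+o(1)),
\]
where $n_0\to\infty$ and $w$ lies in a finite subset of $\cO^\ell\setminus\{0\}$ independent of $\nu$.
\end{lem}

\begin{proof}
We have $b_d=0$ for $T_0<d\le T$. Hence the coordinates of $\vc\xi^*$ are elements of $K$ of logarithmic height $O(mMT_0)=o(T)$. The first assertion follows from \eqref{eq:trunc} and Liouville's inequality.

Put $b=\sum_{d>T}b_d$, the sum of the $a_D$ with $\lcm(D,m)>mT$. Infinitely many $a_D$ are non-zero, since otherwise $a$ would be periodic. Let $D_0$ be the least index of a non-zero term in $b$. By Lemma~\ref{lem:components}(4) there is a least $n_0$ with $b(n_0)\ne0$, and $T<n_0\le qD_0$.

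For $n\le2qD_0$, a non-zero term $a_D(n)$ of $b(n)$ has $D=qn/e$ with $e$ an integer at most $2q^2$. So $b(n)$ is a sum of at most $2q^2$ elements of $\cW$, and it is zero unless all prime factors of $n$ are at most $2q^2$. The gaps between such integers tend to infinity, for instance by \eqref{eq:baker} applied to this set of primes. For $n>2qD_0\ge2n_0$ we use $\|b(n)\|=O(n)$. The second assertion follows, with $w=b(n_0)$.
\end{proof}

We can now prove Theorem~\ref{thm:main}, beginning with its last assertion.

\begin{cor}\label{cor:indep}
If $F_1,\dots,F_\ell\in\cL$ are linearly independent over $\Qb$ modulo $\Qb(z)$, then $F_1(\alpha),\dots,F_\ell(\alpha)$ are algebraically independent.
\end{cor}

\begin{proof}
We argue by induction on $\ell$, the case $\ell=0$ being empty. To each large $\nu$ we attach a non-zero vector $w$ from a fixed finite set. If $V=0$, it is the vector of Lemma~\ref{lem:gap}. If $V\ne0$, then $b_d\neq0$ for some $d\in(T_0,T]$, and Lemma~\ref{lem:components}(4) provides a value $w\in\cW\setminus\{0\}$ of $b_d$. We keep an infinite set of $\nu$ for which both the case and the vector $w$ are the same.

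Multiply $\vc F$ by a fixed non-singular matrix with entries in $\cO$ which sends $w$ into $K^\times\vc e_\ell$. This changes neither the hypothesis nor the conclusion, and the same numbers $T_i$ still satisfy Lemma~\ref{lem:scales}. So we may assume that $w\in K^\times\vc e_\ell$.

Suppose that $\xi_1,\dots,\xi_\ell$ are algebraically dependent. Take a non-zero $Q\in\Z[Y_1,\dots,Y_\ell]$ vanishing at $\vc\xi$, of least degree $s$ in $Y_\ell$. By induction $\xi_1,\dots,\xi_{\ell-1}$ are algebraically independent. Hence $s\ge1$, and the leading coefficient of $Q$ does not vanish at these numbers. Proposition~\ref{prop:box} therefore excludes the case $V\neq0$. In the case $V=0$, Lemma~\ref{lem:gap} and Taylor's formula give
\[
0=Q(\vc\xi)-Q(\vc\xi^*)=\alpha^{n_0}\Bigl(w_\ell\frac{\partial Q}{\partial Y_\ell}(\vc\xi)+o(1)\Bigr).
\]
Thus $\partial Q/\partial Y_\ell$ vanishes at $\vc\xi$, against the minimality of $s$.
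\end{proof}

For an arbitrary family, number the functions so that $F_1,\dots,F_r$ is a maximal subfamily that is independent modulo $\Qb(z)$. For $i>r$ write $F_i=\sum_{j\le r}c_{ij}F_j+G_i$, where $G_i\in\Qb(z)$ has no pole in the open unit disc. Modulo the polynomials $Y_i-\sum_jc_{ij}Y_j-G_i(\alpha)$, any relation between the values reduces to a relation between the first $r$ of them. The latter is zero by Corollary~\ref{cor:indep}. This completes the proof of Theorem~\ref{thm:main}.

\section{Rationality}\label{sec:rat}

To apply Theorem~\ref{thm:main} one has to recognise the rational elements of $\cL$.

\begin{lem}\label{lem:rational}
A series $F=\sum a(n)z^n$ in $\cL$ is rational if and only if the sequence $a$ is periodic.
\end{lem}

\begin{proof}
Suppose that $F$ is rational. For large $n$ we have $a(n)=\sum_iP_i(n)\omega_i^n$, with polynomials $P_i$ and $\omega_i\ne0$. Choose $e\ge1$ so that the $\omega_i^e$ generate a torsion-free group, and fix $n\ge1$. For large $s$, the sequence $a(n+es)$ is an exponential polynomial in $s$ whose distinct bases have distinct $qn$-th powers. Here $q$ is as in Section~\ref{sec:components}. By $U$-invariance this sequence equals $a(n)$ whenever $qn\mid s$. Hence the exponential polynomial is the constant $a(n)$, and $a(n)$ depends only on $n$ modulo $e$. The converse is clear.
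\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erdos}]
Take $\alpha=1/\beta$. By Theorem~\ref{thm:main} it is enough to show that a series $\sum_{d\in\cS}c_dz^d/(1-z^d)$ in $\cL$ can be rational only if $c$ has finite support. Its coefficient $a(n)=\sum_{d\in\cS,\,d\mid n}c_d$ depends only on the $v_p(n)$, $p\in S$. If the series is rational, $a$ has some period $e$. Each $n$ is congruent modulo $e$ to a positive integer having the same valuations at $S$ as $\gcd(n,e)$. So $a(n)=a(\gcd(n,e))$, and M\"obius inversion shows that $c_d=0$ unless $d\mid e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $S$ be the set of prime divisors of $q$, and $\chi$ the character. Then
\[
\sum_{n\ge1}f(n)z^n=\sum_{d\in\cS}f(d)R(z^d),\qquad R(z)=\sum_{\gcd(n,q)=1}\chi(n)z^n .
\]
This series has the form \eqref{eq:lambert}, and it is not rational by Lemma~\ref{lem:rational}. This proves the first assertion.

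For the second, suppose that a finite combination $\sum_Sc_S\lambda_S$ over non-empty sets $S$ has period $e$. Evaluating it at $en$, we see that $\sum_Sc_S\lambda_S(e)\lambda_S(n)$ does not depend on $n$. The $\lambda_S$ and the constant $1$ are distinct characters of the multiplicative monoid of positive integers, hence are linearly independent. So all the $c_S$ vanish, and Lemma~\ref{lem:rational} and Theorem~\ref{thm:main} give the result.
\end{proof}

\end{document}
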